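\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathbf T}
\newcommand{\bx}{\mathbf x}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\tmix}{t^{\mathrm{mix}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cutoff for Toggle Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant, Li, and Nestoridi proved cutoff for the rowmotion Markov chains of Boolean lattices and asked for similar results about other toggle Markov chains. We prove cutoff with a bounded window whenever the states are defined by local constraints on a graph of subexponential growth, the ordering has bounded depth, and the stationary distribution satisfies approximate tensorization of entropy under all pinnings. The proof needs no reversibility, monotonicity, or knowledge of the spectrum. It applies to rowmotion on several families of posets and to independent sets of lattice graphs.

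We also treat the three families that those authors singled out. For independent sets of a cycle, cutoff holds for every ordering and every fixed $p\in(0,1)$. For subsets of an $n$-element set of size at most $k$, or at least $k$, there is a transition at $k=n/(1+p)$. On one side there is cutoff at $\frac12\log_{1/p}n$, and on the other the mixing time is at least of order $\sqrt n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Toggle Markov Chains}
Let $P$ be a set with $n$ elements, and let $\KK$ be a nonempty collection of subsets of $P$. The \emph{toggle} $\tau_x$ sends $A\in\KK$ to $A\triangle\{x\}$ if this set lies in $\KK$, and it fixes $A$ otherwise. Choose an ordering $\bx=(x_1,\dots,x_n)$ of $P$ and a probability $p_x$ for each $x\in P$. The \emph{random toggle} at $x$ applies $\tau_x$ with probability $1$ if $x\notin A$ and with probability $p_x$ if $x\in A$. One step of the \emph{toggle Markov chain} $\TT(\KK,\bx)$ performs the random toggles at $x_1,\dots,x_n$ in turn. Throughout, we fix $\delta\in(0,\frac12]$ and assume that $\delta\le p_x\le1-\delta$ for all $x$.

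These chains were introduced by Defant, Li, and Nestoridi \cite{DLN}, who found the stationary distribution
\[\pi(A)\propto\prod_{x\in A}p_x^{-1}.\]
Their motivating case is the \emph{rowmotion Markov chain}, in which $P$ is a poset, $\KK$ is its set of order ideals, and $\bx$ is a linear extension. There, one step selects each maximal element $x$ of the current ideal with probability $p_x$ and moves to the complement of the up-set generated by the selected elements.

Let $Q$ be the transition matrix. Put $d_A(t)=\dTV(Q^t(A,\cdot),\pi)$ and $d(t)=\max_Ad_A(t)$, and let $\tmix(\eps)$ be the least $t$ with $d(t)<\eps$. A sequence of chains has \emph{cutoff} if, for each $\eps\in(0,\frac12)$, the \emph{window} $\tmix(\eps)-\tmix(1-\eps)$ is $o(\tmix(\eps))$.

The cutoff theorem of \cite{DLN} says that if $\KK=2^P$ and all $p_x$ equal a fixed $p$, then
\begin{equation}\label{eq:boolean}
\tmix(\eps)=\tfrac12\log_{1/p}n+O(1).
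\end{equation}
Its proof diagonalizes $Q$. For general posets, the upper bound in \cite{DLN} is exponential in the width. The last section of that article asks for cutoff results for other toggle Markov chains, and it proposes three families: independent sets of a graph (notably a cycle ordered clockwise), sets of size at most $k$, and sets of size at least $k$.

\subsection{Local Constraints}
Let $G$ be a graph with vertex set $P$. Write $N_r(S)$ for the set of vertices within distance $r$ of $S$, and let $V(r)=\max_x|N_r(x)|$. We say $\KK$ is \emph{local} if, for $A\in\KK$, the set $A\cap N_1(x)$ determines whether $A\triangle\{x\}\in\KK$. The \emph{depth} of $\bx$ is the largest number of vertices in an \emph{increasing path}, that is, a path in $G$ whose vertices occur in the order $\bx$.

\begin{example}
The independent sets of $G$ form a local collection. If $G$ is bipartite and $\bx$ lists one side first, then the depth is at most $2$. The clockwise ordering of a cycle has depth $n$. The order ideals of a poset are local with respect to its Hasse diagram, and the depth of a linear extension is the height of the poset.
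\end{example}

For $B\subseteq P$, a \emph{$B$-fiber} is a maximal family of states that agree outside $B$. Writing $D(\cdot\|\cdot)$ for relative entropy, define
\[H_B(\mu)=\sum_{B\text{-fibers }Z}\mu(Z)\,D\bigl(\mu(\cdot|Z)\,\|\,\pi(\cdot|Z)\bigr)\]
for a distribution $\mu$ on $\KK$. We say $\pi$ \emph{tensorizes with constant $\Lambda$} if
\begin{equation}\label{eq:AT}
H_B(\mu)\le\Lambda\sum_{x\in B}H_{\{x\}}(\mu)\qquad\text{for all $B\subseteq P$ and all $\mu$}.
\end{equation}
This is the usual approximate tensorization of entropy, required on every fiber. It is a condition on $\pi$ alone. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $\ell$, $\Lambda$, and a function $g$ with $\log g(r)=o(r)$. Suppose that $\KK$ is local, $V(r)\le g(r)$ for all $r$, the depth of $\bx$ is at most $\ell$, and $\pi$ tensorizes with constant $\Lambda$. There are $C,c>0$, depending only on $\delta,\ell,\Lambda,g$, such that
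\begin{equation}\label{eq:main}
\bigl(1-d_A(t)\bigr)\,d_A(t+T)^2\le Ce^{-cT}\qquad\text{for all $A\in\KK$ and $t,T\ge0$}.
\end{equation}
In particular, $\tmix(\eps)-\tmix(1-\eps)=O(\log(1/\eps))$ uniformly in $n$. Moreover, $\tmix(\frac14)=O(\log n)$. If each element of $P$ lies in some but not all states, then $\tmix(\frac14)\to\infty$ as $n\to\infty$, so there is cutoff with a bounded window.
\end{theorem}

The Boolean lattice is the case in which $G$ has no edges and $\ell=\Lambda=1$. To state further cases, recall that a graph has \emph{bandwidth} at most $a$ if its vertices can be labeled $1,\dots,n$ so that adjacent labels differ by at most $a$.

\begin{theorem}\label{thm:examples}
The conclusions of Theorem~\ref{thm:main}, including cutoff with a bounded window, hold for each of the following families.
\begin{enumerate}
\item Rowmotion Markov chains of posets of bounded height whose Hasse diagrams have bounded bandwidth.
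\item Independent sets of graphs of bounded bandwidth, with orderings of bounded depth.
\item Independent sets of graphs of maximum degree at most $\Delta$ (with $\Delta\geq 3$) and uniformly subexponential growth, with orderings of bounded depth, when all $p_x$ equal a fixed $p\in(0,1)$ with $p>(\Delta-2)^\Delta/(\Delta-1)^{\Delta-1}$.
\item Rowmotion Markov chains of arbitrary posets in which each element is comparable to at most $q$ others, when $q$ is fixed and all $p_x\le\frac12(q+1)^{-6q-8}$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) allow all probabilities in $[\delta,1-\delta]$ and cover zigzags, crowns, and ladders. Part (3) covers subgraphs of the hexagonal lattice for $p>1/4$ and of the square lattice for $p>16/27$. Part (4) has no growth hypothesis.

\subsection{Cycles}
The clockwise ordering has unbounded depth, and a single random toggle can change the next state around the whole cycle. We can nevertheless handle every ordering.

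\begin{theorem}\label{thm:cycle}
Let $\KK$ be the collection of independent sets of an $n$-cycle, and let $\bx$ be any ordering. There are $C,c>0$, depending only on $\delta$, such that for each fixed $\eps\in(0,\frac12)$ and all large $n$,
\[c\log n\le\tmix(1-\eps)\le\tmix(\eps)\le C\log n\quad\text{and}\quad\tmix(\eps)-\tmix(1-\eps)\le C\log\log n.\]
In particular, these chains have cutoff.
\end{theorem}

\subsection{Size Constraints}
The other two families from \cite{DLN} are not local with respect to any graph of bounded degree. Their behavior depends on whether a typical state of the Boolean chain satisfies the constraint.

\begin{theorem}\label{thm:size}
Fix $p\in(0,1)$, let all $p_x$ equal $p$, and put $\rho=1/(1+p)$. Let $0\le k\le n$. Take either $\KK=\{A:|A|\le k\}$ and $m=k-\rho n$, or $\KK=\{A:|A|\ge k\}$ and $m=\rho n-k$.
\begin{enumerate}
\item If $m\ge n^{2/3}$, then for each fixed $\eps\in(0,1)$,
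\[\tmix(\eps)=\tfrac12\log_{1/p}n+O\bigl(\log(2n/m)\bigr).\]
Thus, there is cutoff when $m=n^{1-o(1)}$, and the window is bounded when $m$ is of order $n$.
\item If $0<k<n$ and $m\le-\gamma n$ for a fixed $\gamma>0$, then for each fixed $\eps<\frac14$ we have $\tmix(\eps)\ge c\sqrt n$, where $c=c(p,\gamma,\eps)>0$.
\end{enumerate}
\end{theorem}

We do not decide whether cutoff occurs in the slow regime of part (2).

\subsection{Earlier Work}
A toggle Markov chain is a systematic scan of Metropolis updates. For heat-bath scans, Blanca and Rafid \cite{BR2} showed that approximate tensorization gives $O(\log n)$ mixing for every ordering. Our Lemma~\ref{lem:contract} is the toggle version of their result and uses the same peeling argument. Depth appears as a parameter for scans in \cite{BCSV}. The only earlier cutoff theorems that we know for scans of interacting spins concern mean-field models \cite{BR1,Jeon}.

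More is known about continuous-time Glauber dynamics. Lubetzky and Sly \cite{LS} proved cutoff on graphs of subexponential growth, with window $O(\log\log n)$ on lattices, using either monotonicity or a rapidly coalescing grand coupling. Yang and Sly \cite{YS} obtained a bounded window for the Potts model at high temperature. Pedrotti and Salez \cite{PS} showed that a Poincar\'e inequality for the laws at finite times bounds the window, and they used curvature to verify it at high temperature or low fugacity. These results do not cover toggle Markov chains, which are generally neither reversible nor monotone and which have fugacity $1/p_x>1$.

From \cite{PS} we take the idea of bounding variances out of equilibrium and then using the overlap with $\pi$. Combining entropy decay with finite speed of propagation goes back to Holley and Stroock \cite{HS}; see also \cite{MT}. Our new step derives the variance bound from \eqref{eq:AT}. We show that entropy \emph{conditional on the exterior} of a ball decays, deduce that the whole state forgets any single random choice, and then use Witsenhausen's tensorization of maximal correlation \cite{Wit}.

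Section~\ref{sec:prelim} collects basic tools, and Section~\ref{sec:entropy} proves the entropy estimates. Theorems~\ref{thm:main} and~\ref{thm:examples} are proved in Section~\ref{sec:local}, Theorem~\ref{thm:cycle} in Section~\ref{sec:cycle}, and Theorem~\ref{thm:size} in Section~\ref{sec:size}. Section~\ref{sec:future} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive constants that depend only on the fixed parameters and may change from line to line. Norms are taken in $L^2(\pi)$ unless stated otherwise, and $\one_x$ is the indicator function of $\{A:x\in A\}$.

\subsection{Coins}
We construct the chain $(X_t)$ from independent \emph{coins} $\xi_{j,x}\in\{0,1\}$ with mean $p_x$. In step $j$, the random toggle at $x$ applies $\tau_x$ unless $x$ is present and $\xi_{j,x}=0$. Let $K_x$ be its transition matrix. Each $K_x$ is reversible with respect to $\pi$, so if $\mu$ has density $f$ with respect to $\pi$, then $\mu K_x$ has density $K_xf$.

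If $\KK$ is local, then random toggles at nonadjacent vertices commute for all values of their coins. Within a step, information travels only along increasing paths. Hence, if the depth is at most $\ell$, then
\begin{equation}\label{eq:speed}
\text{$X_j\cap\{y\}$ is determined by $X_{j-1}\cap N_\ell(y)$ and the coins of step $j$ in $N_\ell(y)$.}
\end{equation}

\subsection{Entropy}
Let $E_B$ be the kernel that resamples a state from $\pi$ conditioned on its $B$-fiber. Then
\[H_B(\mu)=D(\mu\|\mu E_B)=D(\mu\|\pi)-D(\mu E_B\|\pi),\]
and $H_B$ is convex in $\mu$. Every state in a $B$-fiber has conditional probability at least $(\delta/2)^{|B|}$, so $H_B(\mu)\le|B|\log(2/\delta)$. By the chain rule, any partition of $\KK$ that refines the partition into $B$-fibers satisfies
\begin{equation}\label{eq:refine}
\sum_{\text{cells }Z}\mu(Z)\,D\bigl(\mu(\cdot|Z)\,\|\,\pi(\cdot|Z)\bigr)\le H_B(\mu).
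\end{equation}
In particular, $H_B$ increases with $B$. Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\dTV(\mu,\nu)\le\dTV(\mu E_B,\nu E_B)+\sqrt{H_B(\mu)/2}+\sqrt{H_B(\nu)/2}.
\end{equation}
The first term on the right is the distance between the marginals of $\mu$ and $\nu$ outside $B$.

\subsection{Variance}

\begin{lemma}\label{lem:overlap}
For distributions $\mu,\nu$ and a real function $F$,
\[\bigl(1-\dTV(\mu,\nu)\bigr)(\mu F-\nu F)^2\le2\Var_\mu F+2\Var_\nu F.\]
\end{lemma}
\begin{proof}
Integrate $(\mu F-\nu F)^2\le2(F-\mu F)^2+2(F-\nu F)^2$ against $\min(\mu,\nu)$.
\end{proof}

The next lemma is a case of Witsenhausen's theorem \cite{Wit}.

\begin{lemma}\label{lem:tensor}
Let $(\zeta_i,Y_i)$ be finitely many independent pairs of finite-valued random variables, with $\zeta_i\in\{0,1\}$. Suppose that for each $i$, the laws of $Y_i$ given $\zeta_i=0$ and given $\zeta_i=1$ are at total variation distance at most $\beta$. Then $\Var\E[F(Y)|\zeta]\le2\beta\Var F(Y)$ for every function $F$.
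\end{lemma}
\begin{proof}
For a single pair, let $\nu_0,\nu_1$ be the two laws, let $\alpha=\PP(\zeta=1)$, and let $\nu=(1-\alpha)\nu_0+\alpha\nu_1$. Since $\alpha(1-\alpha)|\nu_1-\nu_0|\le\nu$, Cauchy--Schwarz gives
\[\Var\E[F(Y)|\zeta]=\alpha(1-\alpha)(\nu_1F-\nu_0F)^2\le\Var_\nu F\sum\frac{\alpha(1-\alpha)(\nu_1-\nu_0)^2}{\nu}\le2\beta\Var_\nu F.\]
In general, $F\mapsto\E[F(Y)|\zeta]$ is a tensor product of such operators. Each factor preserves constants and means, and it has norm at most $\min(1,\sqrt{2\beta})$ on functions of mean zero. The tensor product therefore has the same properties.
\end{proof}

Fix an initial state, and let $\FF_u$ be the set of coins of steps $1,\dots,u$. For a function $W$ of the coins, put
\[R_u(W)=\E\bigl[(\E[W|\FF_u]-\E[W|\FF_{u-1}])^2\bigr].\]

\begin{lemma}\label{lem:increment}
Partition $P$ into classes. For each class $\CC$, let $\zeta_\CC=(\xi_{u,x})_{x\in\CC}$, and let $\OO_\CC$ be a set of coins that contains $\FF_u\setminus\zeta_\CC$ and is disjoint from $\zeta_\CC$. Then
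\[R_u(W)\le\sum_\CC\E\Var\bigl(\E[W|\zeta_\CC,\OO_\CC]\bigm|\OO_\CC\bigr).\]
\end{lemma}
\begin{proof}
The Efron--Stein inequality, applied given $\FF_{u-1}$, bounds $R_u(W)$ by the sum over $\CC$ of the second moments of $\E[W|\FF_u]-\E[W|\FF_u\setminus\zeta_\CC]$. This difference is the conditional expectation given $\FF_u$ of $\E[W|\zeta_\CC,\OO_\CC]-\E[W|\OO_\CC]$. Now apply Jensen's inequality.
\end{proof}

\section{Decay of Conditional Entropy}\label{sec:entropy}

In this section, $\KK$ is local and $\pi$ tensorizes with constant $\Lambda$. For $I\subseteq P$, let $Q_I$ perform only the random toggles in $I$, in the order $\bx$.

\begin{lemma}\label{lem:contract}
There is $\theta\in(0,1)$, depending only on $\delta$, $\Lambda$, and $V(1)$, such that $H_I(\mu Q_I)\le\theta H_I(\mu)$ for every ordering, every $I$, and every $\mu$.
\end{lemma}
\begin{proof}
For a density $f$, let $e_x(f)=\|\sqrt f-\sqrt f\circ\tau_x\|$. We use four facts.

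(a) $H_{\{x\}}(f\pi)\le2e_x(f)^2$. Indeed, consider a two-element fiber on which $f$ has values $u,u'$ and $\pi$ has conditional weights $\alpha,1-\alpha$. The entropy of $f$ there is at most its variance divided by its mean, which is
\[\frac{\alpha(1-\alpha)(u-u')^2}{\alpha u+(1-\alpha)u'}\le\frac{(u-u')^2}{u+u'}\le2(\sqrt u-\sqrt{u'})^2.\]

(b) Applying $K_y$ lowers $D(f\pi\|\pi)$ by at least $\frac\delta4e_y(f)^2$. The decrease is the $\pi$-mean of the function $K_y(f\log f)-K_yf\log K_yf$. This function is at least $K_yf-(K_y\sqrt f)^2\ge0$, because the entropy of a nonnegative function dominates the variance of its square root. At the larger member of a fiber $\{A,A\cup\{y\}\}$, the latter expression equals $p_y(1-p_y)(\sqrt{f(A)}-\sqrt{f(A\cup\{y\})})^2$. That member carries at least half of the mass of the fiber.

(c) If $y\notin N_1(x)$, then $e_x(K_yf)\le e_x(f)$. This holds because $(K_yf)\circ\tau_x=K_y(f\circ\tau_x)$ and $(\sqrt u-\sqrt{u'})^2$ is jointly convex.

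(d) For every $y$, we have $e_x(K_yf)\le e_x(f)+2\delta^{-1/2}e_y(f)$. Indeed, $K_yf$ lies between $f$ and $f\circ\tau_y$, so $\|\sqrt{K_yf}-\sqrt f\|\le e_y(f)$, and composition with $\tau_x$ has norm at most $\delta^{-1/2}$.

Now apply the toggles of $Q_I$ to $\mu$, and let $h_y$ be the decrease in $D(\cdot\|\pi)$ at the toggle of $y$. Since $\mu Q_IE_I=\mu E_I$, we have $\sum_{y\in I}h_y=H_I(\mu)-H_I(\mu Q_I)$. Let $x\in I$. Just before the toggle of $x$, we have $e_x\le C\sqrt{h_x}$ by (b). From then on, (b)--(d) show that $e_x$ can grow only at the toggle of some $y\in N_1(x)\cap I$, and then by at most $C\sqrt{h_y}$. So (a) gives $H_{\{x\}}(\mu Q_I)\le C\sum_{y\in N_1(x)\cap I}h_y$. Summing and using \eqref{eq:AT}, we obtain
\[H_I(\mu Q_I)\le C\bigl(H_I(\mu)-H_I(\mu Q_I)\bigr).\qedhere\]
\end{proof}

Taking $I=P$ and using Pinsker's inequality, we find that for every ordering,
\begin{equation}\label{eq:upper}
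d(t)^2\le\theta^tn\log(2/\delta).
\end{equation}
The next lemma localizes this decay. It will be important that the distant coins can be fixed.

\begin{lemma}\label{lem:local}
Suppose the depth is at most $\ell$, and let $B\subseteq P$. Run one step from $\mu$, with the coins in $N_\ell(B)$ random and all other coins fixed arbitrarily. The resulting distribution $\mu'$ satisfies $H_B(\mu')\le\theta H_{N_\ell(B)}(\mu)$.
\end{lemma}
\begin{proof}
Let $I$ be the set of starting vertices of increasing paths that end in $N_1(B)$. Then $N_1(B)\subseteq I\subseteq N_\ell(B)$. No vertex outside $I$ precedes an adjacent vertex of $I$, so we may perform the toggles in $I$ first.

Each remaining toggle is at a vertex $y\notin N_1(B)$. Given its coin, it maps each $B$-fiber bijectively onto a $B$-fiber and preserves the conditional measure. By convexity, it does not increase $H_B$. Therefore,
\[H_B(\mu')\le H_B(\mu Q_I)\le H_I(\mu Q_I)\le\theta H_I(\mu)\le\theta H_{N_\ell(B)}(\mu).\qedhere\]
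\end{proof}

\section{Cutoff under Local Constraints}\label{sec:local}

\subsection{A Criterion}
Assume in this subsection that $\KK$ is local and that the depth is at most $\ell$. We measure the influence of one coin as follows. Choose an initial state and a vertex $x$. Fix all coins of step $1$ other than $\xi_{1,x}$, and fix all coins of steps $2,\dots,s+1$ outside $N_{\ell(2s+1)}(x)$. Consider the total variation distance between the laws of $X_{s+1}$ given $\xi_{1,x}=0$ and given $\xi_{1,x}=1$. Let $\beta_s$ be its maximum over all these choices.

\begin{proposition}\label{prop:criterion}
If $d(t)\to0$ as $t\to\infty$, then for all $A$, $t$, and $T$,
\[\bigl(1-d_A(t)\bigr)\,d_A(t+T)^2\le2\sum_{s\ge T}V(\ell(6s+4))\,\beta_s.\]
\end{proposition}
\begin{proof}
Let $F\colon\KK\to[0,1]$, start at $A$, and put $W=F(X_{t+T})$. Fix $1\le u\le t$, and let $s=t+T-u$. A greedy coloring partitions $P$ into at most $V(\ell(6s+4))$ classes, with distances greater than $\ell(6s+4)$ within each class.

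Fix a class $\CC$. For $x\in\CC$, the \emph{group of $x$} consists of $\xi_{u,x}$ and the coins of steps $u+1,\dots,u+s$ in $N_{\ell(2s+1)}(x)$. Let $\OO_\CC$ be the set of coins in no group, and condition on it. By \eqref{eq:speed}, the group of $x$ affects $X_{t+T}$ only inside $N_{\ell(3s+2)}(x)$. These balls are disjoint. Hence, if $Y_x$ is the part of $X_{t+T}$ in the ball around $x$, then the pairs $(\xi_{u,x},Y_x)$ are independent, and $W$ is a function of the $Y_x$.

Fixing the other groups arbitrarily does not change $Y_x$, so the two conditional laws of $Y_x$ are at distance at most $\beta_s$. The conditional variance of $W$ is at most $\frac14$. Lemmas~\ref{lem:tensor} and~\ref{lem:increment} now give $R_u(W)\le\frac12V(\ell(6s+4))\beta_s$. Summing over $u$, we get
\[\Var\bigl(Q^TF(X_t)\bigr)=\sum_{u=1}^tR_u(W)\le\frac12\sum_{s\ge T}V(\ell(6s+4))\,\beta_s.\]
Letting $t\to\infty$ gives the same bound for $\Var_\pi(Q^TF)$. Apply Lemma~\ref{lem:overlap} to $Q^t(A,\cdot)$, $\pi$, and $Q^TF$, and maximize over $F$.
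\end{proof}

\begin{lemma}\label{lem:diverge}
Fix $b>0$ and $t$, and suppose that $V(1)$ is bounded and $b\le\pi(\one_x)\le1-b$ for all $x$. Then $d(t)\ge\frac12-o(1)$ as $n\to\infty$.
\end{lemma}
\begin{proof}
We have $K_y^{-1}=(K_y-(1-p_y)\mathrm{Id})/p_y$. This operator has norm at most $2/\delta$ on $L^\infty$. It fixes any function determined by coordinates other than $y$, and otherwise it adds dependence only on $N_1(y)$. Thus, $f_x=Q^{-t}\one_x$ is determined by the coordinates in $N_{\ell t}(x)$, and $|f_x|\le M:=(2/\delta)^{tV(\ell t)}$.

Choose $\CC\subseteq P$ with pairwise distances greater than $4\ell t$ and $|\CC|\ge n/V(4\ell t)$. From any initial state $A$, the variables $f_x(X_t)$ with $x\in\CC$ are independent by \eqref{eq:speed}, and they have means $\one_x(A)$. Two independent samples from $\pi$ differ at each vertex with probability at least $b$, so some states $A,A'$ differ at $b|\CC|$ or more vertices of $\CC$. For suitable signs, the means of $\sum_{x\in\CC}\pm f_x(X_t)$ from $A$ and from $A'$ differ by at least $b|\CC|$, while both variances are at most $M^2|\CC|$. By Lemma~\ref{lem:overlap}, the distance between $Q^t(A,\cdot)$ and $Q^t(A',\cdot)$ tends to $1$.
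\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The logarithmic upper bound is \eqref{eq:upper}. To bound $\beta_s$, consider the two laws in its definition, and put $B=N_{\ell(s+1)}(x)$. By \eqref{eq:speed}, their marginals outside $B$ coincide. Applying Lemma~\ref{lem:local} to steps $s+1,s,\dots,2$ shows that each law has
\[H_B\le\theta^s|N_{\ell s}(B)|\log(2/\delta).\]
Hence, \eqref{eq:pinsker} gives
\[\beta_s^2\le2\theta^sg(\ell(2s+1))\log(2/\delta).\]
Since $g$ is subexponential, Proposition~\ref{prop:criterion} yields \eqref{eq:main}. Taking $t=\tmix(1-\eps)$ bounds the window.

Finally, suppose $x$ lies in some but not all states. Let $S$ be the event $\{x\in A\}$ or its complement, and let $\mu=\pi(\cdot|S)$. Then $H_P(\mu)=-\log\pi(S)$, while $H_{\{y\}}(\mu)=0$ for $y\ne x$. So \eqref{eq:AT} gives $\pi(S)\ge(\delta/2)^\Lambda$, and Lemma~\ref{lem:diverge} applies.
\end{proof}

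\subsection{Applications}
A \emph{pinning} prescribes the membership of some elements of $P$, consistently with at least one state. We call the states that respect it \emph{admissible}. We use the following case of the theorem that spectral independence implies approximate tensorization.

\begin{theorem}[{\cite[Theorem~2.9]{CLV}, \cite[Theorem~1.6]{BCCPSV}}]\label{thm:SI}
Let $\KK$ be defined by constraints on the pairs of adjacent vertices in a graph of maximum degree $\Delta$. Suppose that, conditional on any pinning:
\begin{enumerate}
\item[(i)] the admissible states are connected by toggles;
\item[(ii)] each event $\{x\in A\}$ or $\{x\notin A\}$ has probability $0$ or at least $b$;
\item[(iii)] $\sum_y|\pi(y\in A\mid x\in A)-\pi(y\in A\mid x\notin A)|\le\lambda$ whenever both conditions are possible.
\end{enumerate}
Then $\pi$ tensorizes with a constant depending only on $\Delta$, $b$, and $\lambda$.
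\end{theorem}

The cited results give \eqref{eq:AT} for $B=P$. The hypotheses pass to every fiber, which gives the other cases.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
For (1) and (2), let the bandwidth be at most $a$, so that $V(r)\le2ar+1$. Let $h$ be the height in case (1), and let $h=1$ in case (2). Fix a pinning. We check the hypotheses of Theorem~\ref{thm:SI}.

Admissible independent sets are connected through the smallest one, and admissible ideals are connected through the largest one, which we call $M$. This is (i). If a value at $x$ is possible, then we can impose it on any admissible state by changing only labels within $ha$ of $x$. For ideals, we add the down-set of $x$ or delete its up-set. For independent sets, we delete $x$, or we delete its neighbors and add it. This gives (ii).

For (iii), let $J$ be an interval of $a$ labels, and let $J'$ extend it by $ha$ labels on each side. There is a pattern on $J$, depending only on the pinning, that can be imposed on any admissible state by changes inside $J'$. For independent sets, delete the unpinned elements of $J$. For ideals, add the down-set generated by $M\cap J$. Given the state outside $J'$, this pattern has probability at least $c=(\delta/2)^{(2h+1)a}$.

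Take independent samples conditioned on $x\in A$ and on $x\notin A$. If $j$ disjoint intervals $J'$ fit strictly between the labels of $x$ and $y$, then the samples agree on one of the corresponding intervals $J$ with probability at least $1-(1-c^2)^j$. Beyond the first such interval, they have the same conditional law. So the term for $y$ in (iii) is at most $(1-c^2)^j$, and the sum is bounded. Theorem~\ref{thm:main} now gives (1) and (2).

In (3), the restriction of $\pi$ to a fiber is the hard-core measure of an induced subgraph, with fugacity $1/p<(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$. Such measures satisfy approximate tensorization with a constant depending only on $p$ and $\Delta$ \cite{ALO,CLV}. Again, Theorem~\ref{thm:main} applies.

For (4), let $G$ be the comparability graph. We may take $\ell=q+1$, and $V(r)\le(q+1)^r$. Let $S_j=\min(P\setminus X_j)$, so that $y\in S_j$ exactly when $\xi_{j,y}=1$ and $y$ is maximal in $X_{j-1}$. The latter condition is determined by $S_{j-1}\cap N_2(y)$. Thus, when two runs share their coins, the expected number of disagreements in $S_j$ shrinks in each step by the factor
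\[(q+1)^2\max_xp_x\le\tfrac12(q+1)^{-6\ell}.\]
This proves $O(\log n)$ mixing. Changing $\xi_{1,x}$ changes $S_1$ only at $x$, and the disagreements in the next $s$ steps involve only coins in $N_{2s}(x)$. Hence, $\beta_s\le2^{-s}(q+1)^{-6\ell s}$, and Proposition~\ref{prop:criterion} gives \eqref{eq:main}. Adding the down-set of $x$ or deleting its up-set shows that Lemma~\ref{lem:diverge} applies with $b=(\delta/2)^{q+1}$.
\end{proof}

\section{Cycles with Arbitrary Orderings}\label{sec:cycle}

Let $G$ be an $n$-cycle, with $n$ large, and let $\KK$ be its collection of independent sets. A cycle has bandwidth $2$, so $\pi$ tensorizes by the preceding proof. Thus, Lemma~\ref{lem:contract} and \eqref{eq:upper} hold for every ordering. We need substitutes for \eqref{eq:speed} and Lemma~\ref{lem:local}. Put
\[L=\lceil\log^2n\rceil\quad\text{and}\quad\eta=nL(1-\delta^6)^{\lfloor L/3\rfloor},\]
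and note that $\eta$ decays faster than every power of $1/n$.

\subsection{Guards}
A \emph{guard} for step $j\ge2$ is a triple of consecutive vertices whose six coins in steps $j-1$ and $j$ are all $0$. After step $j-1$, some vertex of the guard is present: if its center was absent and could not be added, then one of the other two was present and was not removed. That vertex stays present during step $j$, so the center does not change during step $j$.

Call an arc \emph{guarded} if each of its subarcs with $L$ vertices contains a guard for each of the steps $2,\dots,L$. Let $\GG$ be the event that all arcs are guarded. Then $\PP(\GG^c)\le\eta$.

\begin{lemma}\label{lem:guard}
Let $J$ be an arc with $|J|\le n/2$. Consider two runs with the same initial state whose coins agree in step $1$ and agree outside $J$. If both arcs of $N_{L^2}(J)\setminus J$ are guarded, then the runs agree outside $N_{L^2}(J)$ up to time $L$.
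\end{lemma}
\begin{proof}
We show by induction that they agree outside $N_{(j-1)L}(J)$ at time $j$. In step $j\geq 2$, each of the two arcs of $L$ vertices flanking $N_{(j-2)L}(J)$ contains a guard. Its center has the same constant value in both runs during this step. The vertices beyond these two centers therefore evolve identically.
\end{proof}

\begin{lemma}\label{lem:localcycle}
Let $B$ be an arc with $|B|\le n/2$. Suppose that the coins of steps $j-1$ and $j$ in $N_L(B)$ are random, while any of the other coins may be fixed. The laws $\mu_{j-1}$ and $\mu_j$ of $X_{j-1}$ and $X_j$ satisfy
\[H_B(\mu_j)\le\theta H_{N_L(B)}(\mu_{j-1})+\eta|B|\log(2/\delta).\]
\end{lemma}
\begin{proof}
A \emph{stopper} is a vertex $y\in X_{j-1}$ with $\xi_{j,y}=0$. Search each of the two arcs of $N_L(B)\setminus B$ from its outer end inward until a stopper is found. Every guard contains a stopper, so both searches succeed with probability at least $1-\eta$. In that case, let $I\supseteq B$ be the arc strictly between the two stoppers. The searches inspect nothing in $I$. We may therefore perform step $j$ using fresh coins in $I$ without changing $\mu_j$.

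Condition on the original coins of step $j$, which are independent of $X_{j-1}$. Partition $\KK$ as follows. A state for which both searches succeed has its $I$-fiber as its cell, and any other state forms a cell by itself. This is a well-defined partition, and it refines the partition into $N_L(B)$-fibers.

Consider a cell $Z$ of the first kind. The stoppers stay present throughout the step. The state inside $I$ evolves by $Q_I$, and the state outside $I$ evolves deterministically. By Lemma~\ref{lem:contract}, the law reached from $\mu_{j-1}(\cdot|Z)$ has
\[H_B\le H_I\le\theta D\bigl(\mu_{j-1}(\cdot|Z)\,\|\,\pi(\cdot|Z)\bigr).\]
For the other cells, use $H_B\le|B|\log(2/\delta)$. Convexity and \eqref{eq:refine} finish the proof.
\end{proof}

\subsection{The Window}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:cycle}]
The bound $\tmix(\eps)\le C\log n$ follows from \eqref{eq:upper}. For the window, fix an initial state and $F\colon\KK\to[0,1]$. Suppose $t+T\le L$, and let $W=F(X_{t+T})$. Fix $2\le u\le t$, and let $s=t+T-u$.

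Partition $P$ into at most $12L^2+1$ classes, with distances greater than $6L^2$ within each class. For $x$ in a class $\CC$, the group of $x$ consists of $\xi_{u,x}$ and the coins of steps $u+1,\dots,u+s$ in $N_{2L^2}(x)$. Let $\OO=\OO_\CC$ consist of the coins in no group, and condition on it.

Suppose $\PP(\GG|\OO)>0$. The coins in $N_{3L^2}(x)\setminus N_{2L^2}(x)$ belong to $\OO$, so both arcs of this set are guarded. By Lemma~\ref{lem:guard}, the group of $x$ affects $X_{t+T}$ only inside $N_{3L^2}(x)$. We thus have the product structure required by Lemma~\ref{lem:tensor}.

Compare the laws of $X_{t+T}$ given $\xi_{u,x}=0$ and given $\xi_{u,x}=1$, and put $B=N_{L^2}(x)$. By Lemma~\ref{lem:guard}, their marginals outside $B$ are at distance at most $\PP(\GG^c|\OO)$. Applying Lemma~\ref{lem:localcycle} to steps $u+s,\dots,u+2$ shows that both have $H_B\le CL^2(\theta^s+\eta)$. So \eqref{eq:pinsker} and Lemma~\ref{lem:tensor} give
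\[\Var\bigl(\E[W|\zeta_\CC,\OO]\bigm|\OO\bigr)\le\PP(\GG^c|\OO)+CL\sqrt{\theta^s+\eta}.\]
This bound is trivially true when $\PP(\GG|\OO)=0$. By Lemma~\ref{lem:increment}, $R_u(W)\le CL^3\sqrt{\theta^s+\eta}$.

Take $T=\lceil C'\log\log n\rceil$ for a sufficiently large constant $C'$. Summing over $2\le u\le t$ gives
\begin{equation}\label{eq:cyclevar}
\E\Var\bigl(Q^TF(X_t)\bigm|X_1\bigr)\le CL^3\theta^{T/2}+CL^4\sqrt\eta=o(1),
\end{equation}
uniformly in $F$, in $t\le L-T$, and in the initial state. Choosing $t=L-T$ and using \eqref{eq:upper}, we also get $\Var_\pi(Q^TF)=o(1)$.

Now choose $t=\tmix(1-\eps)+1$. Lemma~\ref{lem:overlap}, applied to $\pi$ and the law of $X_t$ given $X_1$, combines with \eqref{eq:cyclevar} to give
\[\eps\,\E\bigl[(Q^{t+T-1}F(X_1)-\pi F)^2\bigr]=o(1).\]
By Jensen's inequality, $d(t+T)=o(1)$.
\end{proof}

\subsection{The Lower Bound}
Different routes by which a coin influences a later state could in principle cancel. We avoid this by looking at the first moment at which its influence can arrive.

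\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cycle}]
Label the vertices cyclically by $\mathbb Z/n\mathbb Z$. Call $i$ a \emph{descent} if $i+1$ precedes $i$ in $\bx$. After a reflection if necessary, there are at least $n/2$ descents.

Fix $3\le t\le\log n$. For a descent $v$, set $j_v=2$. For $i\ge v$, set $j_{i+1}=j_i+1$ if $i$ is a descent, and $j_{i+1}=j_i$ otherwise. Let $w$ be the first vertex with $j_w=t$. The map $v\mapsto w$ is injective, and each edge lies in at most $t$ of the arcs $[v,w]$. So at least $n/4$ descents satisfy $w-v\le4t$. Fix one of them.

Run the chain in stationarity. Let $Y_i=\one_i(X_{j_i-1})$, and define the event
\[\EE=\{Y_v=1,\ Y_{v+1}=\dots=Y_{w+1}=0\}.\]
When $i>v$ is toggled in step $j_i$, the vertex $i-1$ has the value that it received in step $j_{i-1}$, and $i+1$ has the value $Y_{i+1}$.

Compare the runs with $\xi_{2,v}=1$ and $\xi_{2,v}=0$. On $\GG$, Lemma~\ref{lem:guard} prevents a disagreement from traveling around the cycle. By induction over the toggles, the runs then agree at each $i\in[v,v+L^2]$ until its toggle in step $j_i$. They disagree at $v$ after step $2$ exactly when $Y_v=1$. For $i>v$, a disagreement passes from $i-1$ to $i$ in step $j_i$ exactly when $Y_i=Y_{i+1}=0$, and it changes sign as it does so. Hence, on $\GG$, the difference between the two values of $\one_w(X_t)$ is $(-1)^{w-v+1}\one_\EE$. It follows that
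\begin{equation}\label{eq:influence}
\bigl|\PP(w\in X_t\mid\xi_{2,v}=1)-\PP(w\in X_t\mid\xi_{2,v}=0)\bigr|\ge\PP(\EE)-2\eta.
\end{equation}

We claim that $\PP(\EE)\ge e^{-Ct}$. Choose a vertex $z$ far from $[v,w]$. Condition on the event that $z\in X_0$ and the first $t$ coins at $z$ are $0$, which has probability at least $(\delta/2)^3\delta^t$. The chain on the path $P\setminus\{z\}$ is then stationary with law $\pi(\cdot\mid z\in A)$. Redefine $j_i$ to be constant on each of the two parts of this path outside $[v,w+1]$, equal to $j_v$ and $j_{w+1}$, respectively. For any two adjacent vertices, the toggles of each vertex $i$ in steps $j<j_i$ form an initial segment of their joint schedule. So all these toggles can be commuted ahead of the others. Each preserves $\pi(\cdot\mid z\in A)$, and therefore $(Y_i)$ has this law. Prescribing the pattern $0,1,0,\dots,0$ on $[v-1,w+1]$ shows that $\EE$ has conditional probability at least $(\delta/2)^{4t+3}$. This proves the claim.

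For every vertex $y$, let $\phi_y=Q^{t-2}\one_y-\pi(\one_y)$. Assume that $t\le c\log n$, so that $\eta$ is negligible. By \eqref{eq:influence}, we have $\E|\phi_y(X_2)|\ge e^{-Ct}$ for at least $n/4$ vertices $y$. Put $F_A=\sum_y\operatorname{sgn}(\phi_y(A))\one_y$. Lemma~\ref{lem:overlap} gives
\[\bigl(1-d(t-2)\bigr)\Bigl(\sum_y|\phi_y(A)|\Bigr)^2\le2\Var\bigl(F_A(X_t)\bigm|X_2=A\bigr)+2\Var_\pi F_A.\]
Average over $A=X_2$. On $\GG$, changing one coin of steps $3,\dots,t$ changes $X_t$ at no more than $2L^2+1$ vertices. By Efron--Stein, the first term on the right therefore has mean at most $CnL(L^4+n^2\eta)$. Linearizing \eqref{eq:AT} at $\mu=\pi$ gives the same inequality for variances, so the second term is at most $Cn$. Hence,
\[1-d(t-2)\le CL^5e^{Ct}/n.\]
This tends to $0$ for $t=\lfloor c\log n\rfloor$ if $c$ is small enough.
\end{proof}

\section{Constraints on the Size}\label{sec:size}

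Let $\sigma=1$ if $\KK=\{A:|A|\le k\}$, and let $\sigma=-1$ if $\KK=\{A:|A|\ge k\}$. Thus, $m=\sigma(k-\rho n)$. We call the chain on $2^P$ with the same coins the \emph{free chain}. Its stationary distribution $\pi_0$ includes each element independently with probability $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:size}, Part (1)]
Number the individual toggles $s=1,2,\dots$. Let $\xi_s$ be the coin of toggle $s$, and let $a_s\in\{0,1\}$ be the value that it leaves at its vertex. The values $a_{1-n},\dots,a_0$ describe the initial state. Put $\chi_s=1$ if toggle $s$ is \emph{blocked}, meaning that the constraint prevents a change that the free rule would make, and put $\chi_s=0$ otherwise. Then
\[a_s=1-\xi_sa_{s-n}-\sigma\chi_s.\]
With all sums taken over $s-n<r\le s$, define
\[S_s=\sigma\Bigl(\sum a_r-\rho n\Bigr),\qquad U_s=\sum\chi_r,\qquad M_s=\sigma\sum(\xi_r-p)a_{r-n}.\]
We always have $S_s\le m$, with equality if $\chi_s=1$. Since $1-\rho=p\rho$, summing the recurrence gives $S_s=-pS_{s-n}-U_s-M_s$ for $s\ge n$. For $s\ge2n$, it follows that
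\begin{equation}\label{eq:twostep}
S_s=p^2S_{s-2n}+pU_{s-n}-U_s+pM_{s-n}-M_s.
\end{equation}

Apply Hoeffding's inequality to $M_s$, conditionally on the first $s-n$ toggles. Since $m\ge n^{2/3}$, with probability $1-o(1)$ we have $|M_s|\le(1-p)m/2$ for all $n\le s\le n^2$. We work on this event and in this range of times. If $s\ge2n$ and $\chi_s=1$, then \eqref{eq:twostep} gives
\begin{equation}\label{eq:blocked}
U_s\le pU_{s-n}-(1-p^2)m/2.
\end{equation}
If $s\ge3n$ and $U_s>0$, let $s'\in(s-n,s]$ be the last blocked toggle. Then $U_s\le U_{s'}\le pU_{s'-n}$. By induction, $U_s\le np^j$ whenever $s\ge(2j+1)n$. Once $np^j<(1-p^2)m/2$, inequality \eqref{eq:blocked} rules out any blocked toggle $s\ge(2j+2)n$.

So, after $O(\log(2n/m))$ steps, the chain follows the free chain through step $n$ with probability $1-o(1)$. Also, $\dTV(\pi,\pi_0)=1-\pi_0(\KK)=o(1)$. The upper bound now follows from \eqref{eq:boolean}.

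For the lower bound, choose $A$ with $|A\cap\{x_1,\dots,x_i\}|=\lfloor\rho i\rfloor$ for all $i$. In the free chain started at $A$, the coordinates are independent. After $j$ toggles at $x$, the probability that $x$ is present is $\rho+(-p)^j(\one_x(A)-\rho)$. The expected size is therefore $\rho n+O(1)$ after every toggle. By Hoeffding's inequality, the two chains coincide for $n$ steps with probability $1-o(1)$.

For the free chain, the mean of $|X_t\triangle A|$ differs from its stationary value by at least $(1-\rho)np^t$, and both variances are at most $n/4$. Lemma~\ref{lem:overlap} gives $1-d(t)\le C/(np^{2t})+o(1)$ for $t\le n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}, Part (2)]
Let $\psi(A)=\sigma(k-|A|)\ge0$. Comparing binomial coefficients gives $\pi(\psi=j+1)\le r\,\pi(\psi=j)$, where $r=(pk/(n-k))^\sigma$. The hypothesis on $m$ implies that $r\le1-\gamma$ and $r\le Ck(n-k)/n^2$. Hence,
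\[\pi(\psi=0)\ge\gamma\quad\text{and}\quad\|\psi\|^2\le Ck(n-k)/n^2.\]
Let $\omega$ be a primitive $n$th root of unity with $|1-\omega|\le7/n$, and let $F(A)=\sum_{x_j\in A}\omega^j$. Given $|A|=j$, this function has mean $0$ and mean squared modulus $j(n-j)/(n-1)$. Thus, $\|F\|^2\ge\gamma k(n-k)/n$, and so $\|\psi\|\le Cn^{-1/2}\|F\|$.

Start in stationarity, and let $\psi_j$ be the value of $\psi$ after $j$ toggles. Each $\psi_j$ has $L^2$ norm $\|\psi\|$, and
\[-\sigma\bigl(F(X_1)-F(X_0)\bigr)=\sum_{j=1}^n\omega^j(\psi_j-\psi_{j-1})=\psi_n-\omega\psi_0+(1-\omega)\sum_{j=1}^{n-1}\omega^j\psi_j.\]
It follows that $\|QF-F\|\le9\|\psi\|$, and hence $\|Q^tF-F\|\le Ctn^{-1/2}\|F\|$.

On the other hand, the operator $Q^t-E_P$ has norm at most $2d(t)$ on $L^\infty$ and at most $2$ on $L^1(\pi)$. Interpolation gives $\|Q^tF\|\le2\sqrt{d(t)}\,\|F\|$. Therefore, $1-2\sqrt{d(t)}\le Ctn^{-1/2}$, which proves the claim.
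\end{proof}

\section{Future Directions}\label{sec:future}

Our results fall short of a complete description in three ways.

First, Theorem~\ref{thm:main} assumes bounded depth and subexponential growth, although the logarithmic bound \eqref{eq:upper} needs only bounded degree and \eqref{eq:AT}. We removed the depth assumption for cycles and the growth assumption for rowmotion with small probabilities, but neither in general. The row-by-row ordering of a square grid is a natural next case.

Second, Theorems~\ref{thm:main} and~\ref{thm:cycle} do not identify the location of the cutoff. For the clockwise cycle with a common probability $p$, we expect that $\tmix(\eps)/\log n$ converges and that the window is bounded.

Third, Theorem~\ref{thm:size} leaves cutoff undecided near $k=n/(1+p)$ and in the slow regime. The chain on sets of size at most $k$ is a periodic version of the stochastic box-ball system studied in \cite{KKLL}. For $k=1$, it is a directed walk with holding on a cycle of $n+1$ states. This suggests that the slow regime has no cutoff and that our bound $\sqrt n$ is not sharp.

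\end{document}
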